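\documentclass[a4paper,12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}

\title{\textbf{A short proof of size reconstructibility}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The cards of an $n$-vertex graph $G$ are its $n$ unlabelled vertex-deleted subgraphs $G-v$. Groenland, Guggiari and Scott proved that, when $n$ is large, the cards determine the number of edges of $G$ even if up to $\frac1{20}\sqrt n$ of them are lost. We give a short, elementary proof of their theorem. It allows $\frac12\sqrt n-2$ lost cards and is valid for every $n\geq16$.
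\end{abstract}

\section{Introduction}
\noindent
All graphs considered here are finite and simple. A graph with $n$ vertices and $m$ edges has \textit{order} $n$ and \textit{size} $m$, and $e(G)$ denotes the size of $G$.

Deleting a vertex $v$ from a graph $G$ leaves the \textit{card} $G-v$, which we regard as an unlabelled graph. The cards, counted with multiplicity, form the \textit{deck} of $G$. The Reconstruction Conjecture of Kelly and Ulam \cite{K57,U60} asserts that a graph of order at least 3 is determined up to isomorphism by its deck; see \cite{BH77} for a survey.

One can ask for less than the whole graph while also supplying less than the whole deck. A parameter is \textit{reconstructible from any $n-k$ cards} if it takes the same value on any two graphs of order $n$ whose decks have $n-k$ cards in common. For the size, the case $k=0$ is immediate when $n\geq3$, as each edge survives on exactly $n-2$ cards. Myrvold \cite{M92} settled the case $k=1$ for $n\geq7$, and even recovered the degree sequence. Brown and Fenner \cite{BF18} settled the case $k=2$ for $n\geq29$. Groenland, Guggiari and Scott \cite{GGS21} then proved that one may take any $k\leq\frac1{20}\sqrt n$, provided that $n$ is sufficiently large. For graphs of bounded average degree, Groenland, Johnston, Kupavskii, Meeks, Scott and Tan \cite{GJKMST} showed that $k$ may be linear in $n$.

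The purpose of this note is to give a simpler proof of the theorem of Groenland, Guggiari and Scott. We obtain it in the following form.

\begin{restatable}{theorem}{mainresult}
\label{thm:main}
If $0\leq k\leq\frac12\sqrt n-2$, then the size of a graph of order $n$ is reconstructible from any $n-k$ cards.
\end{restatable}

\noindent
Since $\frac1{20}\sqrt n\leq\frac12\sqrt n-2$ for all $n\geq20$, this contains \cite[Theorem 1.2]{GGS21}.

The only earlier proof that we know of is the original one. It first estimates the size and the number of vertices of each degree. It then finds most of the latter numbers exactly, by an argument about approximation by fractions with small denominators, and extends this knowledge to an interval of degrees. Finally, it aligns two sequences to correct the estimate of the size. Our proof needs none of these stages. It has no case distinctions and consists of one double-counting inequality, which is applied twice.

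Although we assume no earlier result, we do borrow ideas. Three of them appear in \cite{GGS21}: the counting identity behind Lemma \ref{lem:count}, the observation that a wrong value for the size shifts the degrees of all the deleted vertices by the same amount, and the use of integrality to pass from one degree to the next. Counting the vertices on one side of a degree threshold, and comparing this count in a graph and on a card, is a device used for sparse graphs in \cite{GJKMST}.

It was observed in \cite{GGS21} that a result about missing cards yields one about false cards. The same deduction now gives the following.

\begin{corollary}
\label{cor:false}
Let $0\leq k\leq\frac14\sqrt n-1$, and let $\mathcal C$ be a multiset of $n$ graphs of order $n-1$. Then all graphs of order $n$ whose decks share at least $n-k$ cards with $\mathcal C$ have the same size.
\end{corollary}
\begin{proof}
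Each such deck omits at most $k$ members of $\mathcal C$, so any two of them share at least $n-2k$ cards. As $2k\leq\frac12\sqrt n-2$, Theorem \ref{thm:main} applies.
\end{proof}

Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:conclusion} discusses how far the bound might be improved.

\section{Size reconstruction from $n-k$ cards}
\label{sec:main}
After fixing notation in Section \ref{subsec:notation} and explaining the idea in Section \ref{subsec:overview}, we derive the key inequality in Section \ref{subsec:preliminary} and deduce the theorem in Section \ref{subsec:proof}.

\subsection{Notation and definitions}
\label{subsec:notation}
We write $d_F(v)$ for the degree of a vertex $v$ in a graph $F$. For an integer $t\geq0$, let
\[
d_{\geq t}(F)=|\{v\in V(F):d_F(v)\geq t\}|.
\]

For the rest of Section \ref{sec:main}, $G$ and $H$ are graphs of order $n$ that have $n-k$ cards in common and satisfy $e(G)<e(H)$. We label their vertices $v_1,\dots,v_n$ and $w_1,\dots,w_n$ so that the cards $G_i=G-v_i$ and $H_i=H-w_i$ are isomorphic for all $i\leq n-k$. For every integer $t\geq0$, put
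\[
g_t=d_{\geq t}(G),\qquad h_t=d_{\geq t}(H),\qquad x_t=h_t-g_t.
\]
The $x_t$ are integers with $x_0=0$ and $|x_t|\leq n$. They are not all zero, because graphs of different sizes have different degree sequences.

\subsection{Proof overview}
\label{subsec:overview}
If the two decks were equal, then double counting would give
\[
(n-1-t)x_t+tx_{t+1}=0.
\]
We show that this equation remains approximately true when $k$ cards are unmatched. It follows that the sequence $(x_t)$ must leave zero well before $t=\frac n4$, since at a later point the error would be too small to account for a non-zero integer. But once it has left zero, the sequence at least doubles in absolute value at every step up to $t=\frac n4$, since the first coefficient is much larger than the second. This is incompatible with $|x_t|\leq n$.

\subsection{Preliminary results}
\label{subsec:preliminary}
Our first lemma is a cumulative version of \cite[Lemma 2.2]{GGS21}.

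\begin{lemma}
\label{lem:count}
Let $F$ be a graph of order $n$ and let $t\geq0$ be an integer. Every vertex $v$ of $F$ satisfies
\begin{equation}
\label{eq:card}
d_{\geq t+1}(F)-1\leq d_{\geq t}(F-v)\leq d_{\geq t}(F).
\end{equation}
Moreover,
\begin{equation}
\label{eq:deck}
\sum_{v\in V(F)}d_{\geq t}(F-v)=(n-1-t)\,d_{\geq t}(F)+t\,d_{\geq t+1}(F).
\end{equation}
\end{lemma}
\begin{proof}
Passing from $F$ to $F-v$ removes one vertex and lowers the degree of each other vertex by 0 or 1. This gives \eqref{eq:card}.

A vertex of degree greater than $t$ is counted on every card that contains it, so it contributes $n-1$ to each side of \eqref{eq:deck}. A vertex of degree exactly $t$ is counted unless it or one of its $t$ neighbours is deleted, so it contributes $n-1-t$ to each side. The other vertices contribute to neither side.
\end{proof}

\noindent
We now compare the two decks. The inequality $e(G)<e(H)$ is what allows us to control the unmatched cards.

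\begin{lemma}
\label{lem:key}
For every integer $t\geq0$,
\[
\bigl|(n-1-t)x_t+tx_{t+1}\bigr|\leq k\bigl(|x_t|+|x_{t+1}|+k+1\bigr).
\]
\end{lemma}
\begin{proof}
For $i\leq n-k$ we have
\[
d_H(w_i)=e(H)-e(H_i)>e(G)-e(G_i)=d_G(v_i).
\]
Thus, with at most $k$ exceptions, $d_G(v_i)\geq t$ implies $d_H(w_i)\geq t+1$. Hence
\begin{equation}
\label{eq:shift}
g_t-h_{t+1}\leq k.
\end{equation}
For $1\leq i\leq n$, let $\delta_i=d_{\geq t}(H_i)-d_{\geq t}(G_i)$. By \eqref{eq:card} and \eqref{eq:shift},
\begin{align*}
-\delta_i&\leq g_t-h_{t+1}+1\leq k+1,\\
\delta_i&\leq h_t-g_{t+1}+1=x_t+x_{t+1}+(g_t-h_{t+1})+1\leq x_t+x_{t+1}+k+1.
\end{align*}
Therefore $|\delta_i|\leq|x_t|+|x_{t+1}|+k+1$. Applying \eqref{eq:deck} to $H$ and to $G$ and subtracting, we obtain
\[
(n-1-t)x_t+tx_{t+1}=\sum_{i=1}^n\delta_i.
\]
The first $n-k$ terms of the sum vanish, and the lemma follows.
\end{proof}

\subsection{Proof of main result}
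\label{subsec:proof}
For convenience, we repeat the statement.
\mainresult*

\begin{proof}
Suppose not, and take $G$, $H$ and $(x_t)$ as in Section \ref{subsec:notation}. The hypothesis on $k$ gives $n\geq16$ and
\begin{equation}
\label{eq:k}
(k+1)^2\leq\frac n4-\sqrt n+1.
\end{equation}
Let $r\geq1$ be the least index with $x_r\neq0$.

\begin{claim}
\label{cl:start}
$r\leq(k+1)^2$.
\end{claim}
\begin{claimproof}
Apply Lemma \ref{lem:key} with $t=r-1$. Since $x_{r-1}=0$ and $|x_r|\geq1$,
\[
(r-1)|x_r|\leq k\bigl(|x_r|+k+1\bigr)\leq k(k+2)|x_r|.
\]
Hence $r\leq k(k+2)+1=(k+1)^2$.
\end{claimproof}

\begin{claim}
\label{cl:double}
If $1\leq t\leq\frac n4+1$, then $|x_{t+1}|\geq2|x_t|$.
\end{claim}
\begin{claimproof}
We may assume that $|x_t|\geq1$. Lemma \ref{lem:key} and the triangle inequality then give
\[
(n-1-t)|x_t|-t|x_{t+1}|\leq k(k+2)|x_t|+k|x_{t+1}|,
\]
which rearranges to
\begin{equation}
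\label{eq:growth}
|x_{t+1}|\geq\frac{n-t-(k+1)^2}{t+k}\,|x_t|.
\end{equation}
By \eqref{eq:k}, the numerator is at least $\frac n2+\sqrt n-2$. The denominator is at most $\frac n4+\frac12\sqrt n-1$, so the fraction is at least 2.
\end{claimproof}

\noindent
Claim \ref{cl:start} and \eqref{eq:k} show that $r+\sqrt n\leq\frac n4+1$. We may therefore apply Claim \ref{cl:double} with $t=r,r+1,\dots,r+\lfloor\sqrt n\rfloor$ to get
\[
\bigl|x_{r+\lfloor\sqrt n\rfloor+1}\bigr|\geq2^{\lfloor\sqrt n\rfloor+1}>2^{\sqrt n}\geq n,
\]
where the last step uses $2^y\geq y^2$ for $y\geq4$. This is a contradiction, since $|x_t|\leq n$ for all $t$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
The constant $\frac12$ in Theorem \ref{thm:main} was chosen to keep the arithmetic simple. For any fixed $0<c<1/\sqrt3$, the same proof handles $k\leq c\sqrt n$ once $n$ is large. Indeed, Claim \ref{cl:start} gives $r\leq(c^2+o(1))n$, while for $r\leq t\leq\frac n3$ the fraction in \eqref{eq:growth} is at least $2-3c^2-o(1)$. As $2-3c^2>1$, the sequence $(|x_t|)$ grows exponentially for linearly many steps, which is again impossible.

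The argument does not go beyond order $\sqrt n$, because the error term $k(k+1)$ in Lemma \ref{lem:key} then exceeds the coefficients on the left. In particular, it leaves the following question unanswered.

\begin{problem}[Groenland, Guggiari and Scott \cite{GGS21}]
\label{prob:linear}
Is there a constant $\varepsilon>0$ such that, for large $n$, two graphs of order $n$ with at least $(1-\varepsilon)n$ common cards always have the same size?
\end{problem}

\noindent
For every $\varepsilon>0$, Ivanov \cite{I26} has recently constructed non-isomorphic graphs of arbitrarily large order $n$ with more than $(1-\varepsilon)n$ common cards. The two graphs in each of these pairs have the same degree sequence, so they do not settle Problem \ref{prob:linear}.

\begin{thebibliography}{9}

\bibitem{BH77}
J.~A. Bondy and R.~L. Hemminger.
Graph reconstruction---a survey.
\textit{J. Graph Theory}, \textbf{1}(3):227--268, 1977.

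\bibitem{BF18}
P.~Brown and T.~Fenner.
The size of a graph is reconstructible from any $n-2$ cards.
\textit{Discrete Math.}, \textbf{341}(1):165--174, 2018.

\bibitem{GGS21}
C.~Groenland, H.~Guggiari and A.~Scott.
Size reconstructibility of graphs.
\textit{J. Graph Theory}, \textbf{96}(2):326--337, 2021.
Statement numbers refer to arXiv:1807.11733.

\bibitem{GJKMST}
C.~Groenland, T.~Johnston, A.~Kupavskii, K.~Meeks, A.~Scott and J.~Tan.
Reconstructing the degree sequence of a sparse graph from a partial deck.
arXiv:2102.08679, 2021.

\bibitem{I26}
S.~Ivanov.
Nonisomorphic graphs can share an arbitrarily large fraction of their vertex-deleted cards.
arXiv:2608.11930, 2026.

\bibitem{K57}
P.~J. Kelly.
A congruence theorem for trees.
\textit{Pacific J. Math.}, \textbf{7}(1):961--968, 1957.

\bibitem{M92}
W.~Myrvold.
The degree sequence is reconstructible from $n-1$ cards.
\textit{Discrete Math.}, \textbf{102}(2):187--196, 1992.

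\bibitem{U60}
S.~M. Ulam.
\textit{A Collection of Mathematical Problems}.
Interscience Publishers, 1960.

\end{thebibliography}

\end{document}
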